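\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathit{val}}
\newcommand{\ut}{\mathit{ut}}
\newcommand{\sw}{\mathit{sw}}
\newcommand{\rev}{\mathit{rev}}

\title{Self-Financing Mechanisms for Resource Utilization:\\ Tight Approximations of the First Best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well resources can be assigned when their use benefits society, agents have private information about whether they will use them, and the mechanism has to pay for itself. The contingent payment mechanisms of Ma, Meir, Parkes and Zou are optimal within an axiomatic class, but every mechanism in that class can be arbitrarily far from the first best.
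We introduce \emph{random bonus mechanisms}, which spend auction revenue on rewards for use. When each agent has a private value and a private probability of being available, they guarantee $1-1/e$ of the first-best welfare in dominant strategies, for all independent priors and all downward-closed feasibility constraints. For arbitrary value distributions, a first-best utilization rate $f$ yields an achievable rate $s$, where $f=s(1+\ln(1/s))$. Both bounds are tight, even among Bayesian mechanisms.
For many identical resources we give prior-free versions that have no deficit on any type profile. With Bayesian incentives, we extend the guarantees to heterogeneous resources, and to many periods with re-allocation.
\end{abstract}

\section{Introduction}

Suppose that two researchers ask for the same slot on a shared instrument. The first will rarely need it, but has a lot at stake when she does. The second has a modest use for it and is far more likely to come. The department wants the instrument to be busy. An auction gives the slot to the first researcher, and if her stakes are high enough, so does an auction of no-show penalties.

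The department could separate the two by charging a booking fee and paying a larger bonus on arrival. This deal attracts only people who expect to come. It also loses money on anyone more reliable than the department anticipated. The same tension appears whenever a planner values an observable action by the winner, such as attending a class or building on a licensed site, and has no outside funds.

Ma, Meir, Parkes and Zou~\cite{MMPZ} formalized this problem. An agent privately knows the distribution of her future value, society gains $W$ from each use, and the mechanism must be truthful, voluntary and free of deficit. They show that their contingent payment mechanism $\mathrm{CP}(W)$ is undominated within a class of deterministic mechanisms, and optimal within a smaller class. In their simulations it is close to the first best.

This leaves the basic question open. \emph{How much of the first best can a self-financing mechanism guarantee?} For the deterministic class above the answer is none (Example~\ref{ex:bad}), and we know of no earlier guarantee for any other mechanism. This paper gives tight answers.

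\subsection{Our Results}

A random bonus mechanism draws a separate bonus for each agent, payable if she uses a resource, and then runs an auction with one bid per agent. For independent priors and any downward-closed constraint, lotteries over these mechanisms achieve the following, with no expected deficit and up to an arbitrarily small loss (Theorem~\ref{thm:main}).
\begin{enumerate}[(i)]
\item If each agent has a private value and a private probability of being available, welfare is at least the first-best welfare of the economy in which $W$ is replaced by $(1-1/e)W$.
\item For arbitrary value distributions, suppose that a fully informed planner can reach utilization rate $f$ while leaving each assigned agent a nonnegative expected value. Then rate $\sigma(f)$ is achievable, where $\sigma$ is the inverse of $s\mapsto s(1+\ln(1/s))$. The corresponding welfare guarantee keeps all of the agents' value. The loss in rate is never more than $1/e$.
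\item If the agents' values for the option to use a resource have monotone hazard rates, we get more than $1/6$ of the welfare of a planner who can also move surplus across agents and profiles.
\end{enumerate}
No Bayesian mechanism improves on (i) or (ii), and without a distributional assumption there is no constant in (iii) (Theorem~\ref{thm:tight}).

These mechanisms use a prior, and for a single resource some such relaxation is necessary (Proposition~\ref{prop:single}). With $m$ identical resources and $m$ large, it is not. We attain (i), and (ii) at any chosen rate $f$, up to vanishing error, with no prior and no deficit on any profile (Theorem~\ref{thm:free}). Of the six axioms of~\cite{MMPZ}, this gives up only determinism.

Finally, we allow heterogeneous resources, uncertainty that resolves over many periods, and re-allocation. The multi-period problem is posed as future work in~\cite{MMPZ}. With Bayesian incentives, the factor $1-1/e$ persists when each agent has a private value per use and an arbitrary private availability process. The bound $\sigma(f)$ persists for $f\le 2/e$, with the rate measured per agent in the multi-period case (Theorem~\ref{thm:dyn}).

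Types here are distributions with no natural order, so we do not try to characterize the optimal mechanism. We show instead that one agent can be made to deliver her share of the benchmark against \emph{every} opportunity cost. Guarantees of this form combine across agents without loss.

\subsection{Related Work}

The closest work is~\cite{MMPZ}, which Ma et al.~\cite{MMPW} extend to present-biased agents. Courty and Li~\cite{CL} maximize revenue when types are ordered value distributions, and Porter et al.~\cite{PRST} assign tasks to agents with private failure probabilities. Bu et al.~\cite{Bu} add a quality-contingent reward to standard auctions and optimize it as the number of bidders grows. None of these bounds the loss from self-financing.

The analogous question for gains from trade has been studied intensively. Deng et al.~\cite{DMSW} gave the first constant. The tight factor $1/2$, due to Liu, Qin, Ren and Wang for bilateral trade, now extends to matching and multidimensional markets~\cite{BLWZ,LQW,BCWWX}. We share with these papers the Lagrangian treatment of the budget, and Liu, Qin and Wang~\cite{LQW} also give a lossless reduction, from matching markets to bilateral trade. In those models welfare consists of the traders' own values and costs. Ours includes an externality that depends on private information and on a later decision.

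Several ingredients are borrowed. Our bonus distribution is the perturbation used by Aggarwal et al.~\cite{AGKM} for online matching. It also underlies the $1-1/e$ budget-feasible mechanism of Anari, Goel and Nikzad~\cite{AGN} and the randomized linear contracts of Peng and Tang~\cite{PT}. Our first hard instance adapts the cost distribution of~\cite{AGN}. In budget-feasible procurement the budget is given, whereas we must raise it from the participants. The function $\sigma$ and our random fee come from robust monopoly pricing~\cite{BS,Car}. Our scores are ironed in the manner of Myerson~\cite{Mye}. The multi-period argument builds on reductions to single-agent problems~\cite{AFHHM} and on duality~\cite{CDW}; like~\cite{BCWWX}, it bounds every dual solution from below.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and a downward-closed family $\mathcal F$ of sets of agents who can be served together. Let $m\ge1$ be the largest size of a feasible set. A single resource and $m$ identical resources are special cases.

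Resources are assigned in period $0$. In period $1$, an assigned agent $i$ privately learns her value $V_i\in\mathbb R\cup\{-\infty\}$ for using her resource. Use is observable and gives society $W>0$. Her \emph{type} is the distribution of $V_i$, which she knows in period $0$. We call $a_i=\E[V_i^+]$ her \emph{option value} and write $p_i=\Pm[V_i\ge0]$. We assume:
\begin{enumerate}[({A}1)]
\item $0<a_i<\infty$ for every type.
\item Types and values are independent across agents. Types are drawn from known priors, under which $\E[a_i]<\infty$.
\end{enumerate}
Section~\ref{sec:free} uses no prior.

\begin{example}[$(w,p)$ model~\cite{MMPZ}]
The agent is available with probability $p\in(0,1)$, and then has value $w>0$. Otherwise her value is $-\infty$. Both numbers are private, and may be correlated under her prior.
\end{example}

\subsection{Two-Period Mechanisms}

Agents are risk neutral with quasi-linear utility. Under the \emph{contract} $(t,z)$, an agent pays $t$ for the assignment and receives a bonus $z$ if she uses it. In the terms of~\cite{MMPZ}, this is base payment $t-z$ and penalty $z$. Her expected utility is $g_i(z)-t$ and her probability of use is $r_i(z)$, where
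\[
g_i(z)=\E[(V_i+z)^+],\qquad r_i(z)=\Pm[V_i\ge-z].
\]
The function $g_i$ is convex with right derivative $r_i\in[0,1]$. Indifferent agents accept and use. A \emph{usage rule} is any randomized decision to use as a function of $V_i$. If it has expected value $v$ and probability of use $r$, then
\begin{equation}\label{eq:g}
g_i(z)\ge v+zr\qquad\text{for all }z.
\end{equation}

We write $\val$, $\ut$ and $\rev$ for the expected total value of the agents, number of uses, and net payment to the mechanism. \emph{Social welfare} is $\sw=\val+W\ut$.

A mechanism is \emph{dominant-strategy incentive compatible} (DSIC) and \emph{individually rational} (IR) if truthful behavior is optimal and has nonnegative expected utility, whatever the other reports and the mechanism's coins. It is \emph{Bayesian incentive compatible} (BIC) and \emph{interim IR} if this holds for each type in expectation over the coins and the truthful reports of others. It has \emph{no deficit} (ND) if $\rev\ge0$ in expectation over the prior. The stronger requirement of~\cite{MMPZ} is \emph{ND on every profile} of types.

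\subsection{First-Best Benchmarks}

\begin{definition}[Plans]
A \emph{plan} observes all types, and chooses a feasible set and a usage rule for each assigned agent. It is
\begin{itemize}
\item \emph{voluntary} if no agent uses a resource when her value is negative;
\item \emph{individually balanced} if, on every profile, each assigned agent's rule has $v\ge0$;
\item \emph{balanced} if $\val\ge0$.
\end{itemize}
\end{definition}

Each class contains the previous one. A rule has $v\ge0$ exactly when some payment leaves both the agent and the planner without an expected loss. Hence individually balanced plans include the first best of~\cite[Section~4]{MMPZ}. Every interim IR and ND mechanism yields a balanced plan. In the $(w,p)$ model, every plan with finite welfare is voluntary, so all three classes give the unconstrained optimum.

\begin{example}[The deterministic class has no guarantee]\label{ex:bad}
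Take one resource and two $(w,p)$ agents with types $(1,\delta)$ and $(\delta/2,1/2)$, for small $\delta$. Under the axioms of~\cite{MMPZ}, their Lemma~4 says that the winner's contract has $t\ge z$ and gives no other agent positive utility. Suppose that agent $2$ wins and sometimes uses the resource. Then $-\delta/2\le z\le t\le g_2(z)$, which forces $t\le\delta/2<g_1(z)$, a contradiction. So $\ut\le\delta$ and $\sw\le\delta(1+W)$, while the first-best welfare exceeds $W/2$. With $m$ resources and $m$ copies of each agent, the generalized $\mathrm{CP}(W)$ mechanism likewise serves only copies of agent $1$.
\end{example}

\section{Random Bonus Mechanism}

\begin{definition}[Random bonus mechanism]
Each agent $i$ is told an independently drawn bonus $z_i$ and submits a nonnegative bid. A nondecreasing, right-continuous step function, which depends on $i$ and $z_i$, turns the bid into a nonnegative \emph{score}.
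\begin{itemize}
\item Allocation rule: among feasible sets of agents with positive scores, choose one with the largest total score, breaking ties by a fixed order on sets.
\item Payment rule: winner $i$ receives the contract $(t_i,z_i)$, where $t_i$ is her smallest winning bid.
\end{itemize}
\end{definition}

A winner who raises her bid still wins. So bidding $g_i(z_i)$ is a dominant strategy with nonnegative utility, and any lottery over these mechanisms is DSIC and IR.

Let $\gamma=1-1/e$. Let $\sigma:[0,1]\to[0,1]$ be the inverse of $s\mapsto s(1+\ln(1/s))$, with $\sigma(0)=0$.

\begin{theorem}[Approximating the first best]\label{thm:main}
Assume (A1)--(A2). For every $\eps>0$, some lottery $M$ over random bonus mechanisms satisfies ND and the following.
\begin{enumerate}[(i)]
\item $\sw(M)\ge\val(P)+\gamma W\ut(P)-\eps$ for every voluntary plan $P$.
\item $\sw(M)\ge\val(P)+Wm\,\sigma\big(\ut(P)/m\big)-\eps$ for every individually balanced plan $P$.
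\item If each $a_i$ has a monotone hazard rate under the prior, then $\sw(M)\ge\frac{\gamma}{1+e}\sw(P)-\eps$ for every balanced plan $P$.
\end{enumerate}
\end{theorem}

Since $\val(M)\le\sum_i\E[a_i]$, taking $W$ large gives the same guarantees for utilization alone. Note that $f-\sigma(f)\le1/e$, with equality at $f=2/e$, and that $\sigma(f)\sim f/\ln(1/f)$ as $f\to0$.

\subsection{Pricing the Budget}

For $\rho\in(0,1]$, call $\rho\,\sw+(1-\rho)\rev$ the \emph{$\rho$-surplus}.

\begin{lemma}\label{lem:budget}
Consider a class of mechanisms that is closed under lotteries and contains one with $\rev>0$. If for every $\rho\in(0,1]$ the supremum of the $\rho$-surplus is at least $\rho\Gamma$, then the supremum of $\sw$ subject to ND is at least $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise, for some $\Gamma'<\Gamma$, the convex set of achievable pairs $(\sw,\rev)$ misses the quadrant $\{\sw>\Gamma',\ \rev>0\}$. A separating line gives $\rho\in[0,1]$ with $\rho\,\sw+(1-\rho)\rev\le\rho\Gamma'$ for every mechanism. Positive revenue excludes $\rho=0$, and the hypothesis excludes $\rho>0$.
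\end{proof}

Fix $\rho$ and put $Z=\rho W$. Welfare is the agents' utility plus $\rev+W\ut$. So the $\rho$-surplus is $\rho$ times their utility, plus $\rev+Z\ut$. Offering $(t,z)$ to an agent whose service has opportunity cost $k\ge0$ therefore yields
\[
\pi(t,z,k)=\one{g(z)\ge t}\,\big[\rho\,(g(z)-t)+t-k+(Z-z)\,r(z)\big].
\]

\subsection{Offers to a Single Agent}

We use two schemes. Each has a class of admissible usage rules, a target function $\ell$, and a random offer that does not depend on the agent's type.
\begin{itemize}
\item \emph{Scheme A.} Admissible rules never use the resource at a negative value, and $\ell(r)=\gamma r$. The offer has $t=k$, and $z$ has density $1/(Z-z)$ on $[0,\gamma Z]$.
\item \emph{Scheme B}, with parameter $s\in(0,1)$ and $\alpha=1/\ln(1/s)$. Admissible rules have $v\ge0$, and $\ell(r)=\alpha(r-s)$. The offer has $z=Z$. If $\rho\ge\alpha$ then $t=k$. Otherwise $t=\max\{k,\tau Z\}$, where $\tau$ has density $\alpha/\tau$ on $[s,1]$.
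\end{itemize}

\begin{lemma}\label{lem:offer}
In either scheme there is an integrable function $b$ of the type such that $b\ge\rho v+Z\ell(r)$ for every admissible rule, and $\E_{t,z}[\pi(t,z,k)]\ge(b-k)^+$ for every type and every $k\ge0$.
\end{lemma}

\begin{proof}
Since $t\ge k$ and $z\le Z$, we always have $\pi\ge0$. It remains to show $\E[\pi]\ge b-k$.

\emph{Scheme A.} Let $b=\rho a+\gamma Zp$ and $G(z)=(g(z)-k)^+$. Admissible rules have $v\le a$ and $r\le p$. The density cancels the factor $Z-z$, so
\begin{equation}\label{eq:A}
\E[\pi]=\rho\,\E[G(z)]+\int_0^{\gamma Z}G'(z)\,dz\ \ge\ G(\gamma Z)-(1-\rho)G(0).
\end{equation}
By~\eqref{eq:g}, $G(\gamma Z)\ge a+\gamma Zp-k$. Also $G(0)\le a$, and the claim follows.

\emph{Scheme B.} If $\rho\ge\alpha$, take $b=\rho g(Z)$. Then $\pi=\rho(g(Z)-k)^+\ge b-k$, and~\eqref{eq:g} gives $b\ge\rho v+\alpha Zr$. Suppose $\rho<\alpha$. For every real $y$,
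\begin{equation}\label{eq:B}
\E\big[\one{\tau\le y}\,(\tau+\rho(y-\tau))\big]\ \ge\ H(y):=\alpha(\min\{y,1\}-s)+\rho(y-1)^+.
\end{equation}
Let $y=g(Z)/Z$ and $b=ZH(y)$. For each $\tau$ we have
\[
\pi\ \ge\ \one{\tau\le y}\,\big[Z(\tau+\rho(y-\tau))-k\big].
\]
This is an equality if $\tau Z\ge k$. Otherwise the bracket equals $\rho(g(Z)-k)+(1-\rho)(\tau Z-k)$, which is at most $\pi$. So $\E[\pi]\ge b-k$. Finally, $y\ge r+v/Z$ with $v\ge0$, and $H$ has slope at least $\rho$. Hence $b\ge ZH(r)+\rho v=Z\ell(r)+\rho v$.
\end{proof}

\subsection{Combining the Agents}

The bonus distributions above do not depend on $k$. We can therefore draw the bonuses first and let competition determine the opportunity costs.

\begin{lemma}\label{lem:lift}
Suppose that each agent $i$ has a bonus distribution on $[0,Z]$ and an integrable function $b_i$ of her type such that
\[
\E_z\Big[\sup_{t\in[0,\infty]}\E_{\mathrm{type}}[\pi(t,z,k)]\Big]\ \ge\ \E[(b_i-k)^+]\qquad\text{for all }k\ge0.
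\]
Then the supremum of the $\rho$-surplus over random bonus mechanisms is at least $\E\big[\max_{S\in\mathcal F}\sum_{i\in S}b_i\big]$.
\end{lemma}

The proof is in Appendix~\ref{app:lift}. It constructs scores whose expected sum over the winners is the $\rho$-surplus. The hypothesis says that agent $i$'s score dominates $b_i$ in the increasing convex order. The weight of the best feasible set is increasing and convex in each score, so the scores can be replaced by the $b_i$ one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A1), a small reserve price with no bonus has positive revenue, so Lemma~\ref{lem:budget} applies. Take $M$ within $\eps$ of the best ND lottery.

Let $P$ use only the admissible rules of a scheme. By Lemmas~\ref{lem:offer} and~\ref{lem:lift}, for every $\rho$ the supremum of the $\rho$-surplus is at least
\[
\rho\,\E\Big[\sum_{i\text{ assigned by }P}\big(v_i+W\ell(r_i)\big)\Big].
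\]
Scheme A gives (i). With $f=\ut(P)/m$, Scheme B gives $\sw(M)+\eps\ge\val(P)+Wm\,\alpha(f-s)$. At $s=\sigma(f)$ we have $\alpha(f-s)=s$, which is (ii). For $f\in\{0,1\}$, let $s\to f$.

For (iii), recall that a nonnegative $X$ with a monotone hazard rate satisfies $\sup_t t\,\Pm[X\ge t]\ge\E[X]/e$~\cite{DRY}. Apply this to $a_i-k$ conditioned on $a_i>k$. With bonus $0$, the best price then has $\E[\pi]\ge\E[G(0)]/e$, where $G$ is as in~\eqref{eq:A}. The bonus of Scheme A has $\E[\pi]\ge\E[G(\gamma Z)]-\E[G(0)]$. Use the former with probability $e/(1+e)$ and the latter otherwise. This yields at least $\E[G(\gamma Z)]/(1+e)$, so Lemma~\ref{lem:lift} applies with $b_i=g_i(\gamma Z)/(1+e)$. By~\eqref{eq:g} and $\val(P)\ge0$, the supremum of the $\rho$-surplus is at least
\[
\frac{\val(P)+\gamma\rho W\ut(P)}{1+e}\ \ge\ \rho\,\frac{\gamma}{1+e}\,\sw(P).\qedhere
\]
\end{proof}

\section{Optimality of the Guarantees}

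In this section a mechanism must assign the resources in period $0$, and is otherwise unrestricted. It may randomize, pay unassigned agents, and exchange messages in both periods.

\begin{theorem}[Tightness]\label{thm:tight}
Fix $W,\eps>0$. For each statement below there is an instance, with identical resources and i.i.d.\ types of finite support, in which it holds for every BIC, interim IR and ND mechanism $M$.
\begin{enumerate}[(i)]
\item All types are $(w,p)$ types, and $\sw(M)\le(\gamma+\eps)W\ut(P)$ for some voluntary plan $P$. One prior works for all large $m$, with $\ut(P)=\Omega(m)$.
\item For any given $m\ge1$ and $f\in(0,1)$, some individually balanced plan has $\ut\ge fm$, while $\sw(M)\le(\sigma(f)+\eps)Wm$.
\item For any given $m\ge1$, some balanced plan has $\ut=m$, while $\sw(M)\le\eps Wm$.
\end{enumerate}
\end{theorem}

Since $W\ut(M)\le\sw(M)$, the bounds also apply to utilization. The proof is in Appendix~\ref{app:tight}.

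The two tight bounds have different causes. In (i), many agents value the option highly and almost never come. Keeping them away from the reliable agents' contracts takes a high price and a matching bonus, which leaves rent to the most reliable types. The only way to fund this rent is to sell resources to the unreliable agents. In (ii), additional use is costly, and the planner pays for it out of the agent's option value. A mechanism can collect only the monopoly revenue from that value.

\section{Prior-Free Assignment of Identical Resources}\label{sec:free}

We now drop the prior and require ND on every profile. With a single resource, randomization does not restore a guarantee.

\begin{proposition}\label{prop:single}
For every $c>0$ there is an $n$ with the following property. No single-resource mechanism that is DSIC and IR in expectation over its coins, and ND on every profile, achieves a fraction $c$ of the first-best utilization on all profiles of $n$ agents with $(w,p)$ types.
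\end{proposition}

With many resources, any one agent can claim only a small part of the revenue, and the guarantees return.

\begin{theorem}[Prior-free guarantees]\label{thm:free}
Fix $\eps>0$ and $s\in(0,1)$, and let the number $m$ of identical resources be large enough in terms of $\eps$ and $s$ alone. For each statement below there is a prior-free mechanism $M$ that is anonymous, DSIC, IR and ND on every profile, makes no payments to unassigned agents, and satisfies the statement on every profile obeying (A1).
\begin{enumerate}[(i)]
\item $\sw(M)\ge(1-\eps)\val(P)+\gamma W\ut(P)-\eps Wm$ for every voluntary plan $P$.
\item $\sw(M)\ge(1-\eps)\val(P)+W\,\dfrac{\ut(P)-sm}{\ln(1/s)}-\eps Wm$ for every individually balanced plan $P$.
\end{enumerate}
\end{theorem}

No bound is needed on the number of agents or the range of values. The bound in (ii) is the tangent to $\sigma$ at the rate $f$ with $\sigma(f)=s$. In particular, $s=1/e$ gives up a rate of at most $1/e$ on every profile, apart from the $\eps$ terms. By Theorem~\ref{thm:tight}, this constant and $\gamma$ are best possible. Example~\ref{ex:bad} shows that the improvement over generalized $\mathrm{CP}(W)$ can be an unbounded factor.

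Both proofs are in Appendix~\ref{app:free}. The mechanism uses a random sample of the agents to choose $k$ so that demand meets supply, and $\rho$ so that the budget balances. It then makes the offers of Lemma~\ref{lem:offer} to the other agents. It keeps a running balance and withholds any offer that could make the balance negative.

\section{Heterogeneous Resources and Multiple Periods}

Now let there be any finite number of periods. In each period, agent $i$ privately observes a signal and makes a report. Her signal sequence $\theta_i$ has a known distribution with finite support, independent across agents. Her period-$0$ signal is her type.

After the reports of each period she receives an assignment from a finite set, which specifies what she holds and what she uses. She sees only her own assignments. Her assignment history $x_i$ gives value $v_i(\theta_i,x_i)\in\mathbb R\cup\{-\infty\}$ and $r_i(x_i)\ge0$ uses, both zero for the null history.\footnote{Use is observable, so it can be treated as part of the assignment. There are finitely many pure strategies, and a large finite fine deters every strategy that departs from the assignment with positive probability.} The feasible profiles of histories form any nonempty set that is closed under replacing one agent's history by the null history. This covers cancellations, waiting lists, overbooking and re-allocation.

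A \emph{policy} chooses feasible assignments from the reports and assignments so far, and a plan is a policy run on the true signals. BIC now requires that truthful reporting in all periods be optimal for each type, and IR is imposed in period $0$. In place of (A1), we assume that some type has positive expected value under some policy.

\begin{theorem}\label{thm:dyn}
For every $\eps>0$ there is a BIC, interim IR and ND mechanism $M$ with the following properties, for all $s\in(0,1/e]$.
\begin{enumerate}[(i)]
\item Suppose that $v_i(\theta_i,x_i)$ is always $w_ir_i(x_i)$ or $-\infty$, where $w_i\ge0$ is determined by agent $i$'s type. Then $\sw(M)\ge\val(P)+\gamma W\ut(P)-\eps$ for every plan $P$.
\item Suppose that $r_i\le1$. Then for every plan $P$ that gives each type a nonnegative expected value,
\[
\sw(M)\ \ge\ \val(P)+W\,\frac{\ut(P)-sn}{\ln(1/s)}-\eps.
\]
\item Consider the two-period model with $m$ heterogeneous resources and unit demand. The bound in (ii) holds with $m$ in place of $n$ for individually balanced plans. The bound in (i) also holds if each agent has one availability probability and a separate positive value for each resource.
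\end{enumerate}
\end{theorem}

For rates $f\le2/e$ we may take $s=\sigma(f)$. The instances of Theorem~\ref{thm:tight} are special cases of this model, with $n=m$ in its part (ii). So the factor $\gamma$ is tight, and the other bounds are tight for these rates.

The proof is in Appendix~\ref{app:dyn}. By duality, the other agents' incentive constraints can be replaced by linear rewards. One agent can then be allowed to choose the whole policy, paying for the rewards that she displaces. The single-agent inequalities still apply to this larger choice.

\section{Conclusion}

We have determined the worst-case cost of private information when a mechanism for resource utilization has to finance itself. It is a $1/e$ share of the societal value when agents differ in value and reliability, and it is described by $\sigma$ when use can also be costly. Randomization and bonuses that exceed the price are what take these mechanisms beyond the deterministic class of~\cite{MMPZ}.

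Several questions remain. We prove that $1-1/e$ is tight only as $m$ grows, and the constant for a single resource may be larger. We have not optimized the constant under monotone hazard rates. Theorem~\ref{thm:dyn} is an existence result in which all agents contract in period $0$. It would be useful to find a simple dominant-strategy version, and to allow private arrival times.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

\emph{Step 1. Scores.} Fix a finite price set $\Pi\subset[0,\infty]$ containing $\infty$, an agent, and her bonus $z$. With expectations over her type, let
\[
q(t)=\Pm[g(z)\ge t],\qquad L(t)=\E[\pi(t,z,0)],\qquad \phi(k)=\max_{t\in\Pi}\,\big(L(t)-kq(t)\big).
\]
Let $t(k)$ be the largest maximizer. Since $q$ is nonincreasing, $t(k)$ is a nondecreasing, right-continuous step function, equal to $\infty$ for large $k$. The function $\phi$ has right derivative $-q(t(k))$ and vanishes for large $k$.

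Give bid $x$ the score $\min\{k\ge0:t(k)>x\}$. This score exceeds $k$ exactly when $x\ge t(k)$. So the truthful score $\psi$ satisfies
\begin{equation}\label{eq:score}
\E[(\psi-k)^+]=\int_k^\infty q(t(u))\,du=\phi(k),\qquad
\E[\psi\,\one{\psi>k}]=\phi(k)+kq(t(k))=L(t(k)).
\end{equation}
Given the other scores, there is a $k\ge0$ such that the agent wins exactly when $\psi>k$, and she then pays $t(k)$. By independence and~\eqref{eq:score}, her expected contribution to the $\rho$-surplus is $\E[\psi\,\one{\text{she wins}}]$. The $\rho$-surplus of the mechanism is therefore $\E[\max_{S\in\mathcal F}\sum_{i\in S}\psi_i]$.

\emph{Step 2. Refining the prices.} Let $\Pi$ increase to the nonnegative rationals together with $\infty$. As $q$ and $L$ are left-continuous, $\E_z[\phi(k)]$ increases to the left side of the hypothesis. The shortfall $(\E[(b_i-k)^+]-\E_z[\phi(k)])^+$ is continuous in $k$ and decreases pointwise to zero. It is bounded by $\E[(b_i-k)^+]$, which vanishes as $k\to\infty$. By Dini's theorem the convergence is uniform. So for any $\delta>0$, a large enough $\Pi$ gives
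\[
\E[(\psi_i-k)^+]\ge\E[(b_i-k)^+]-\delta\qquad\text{for all $i$ and all }k\ge0,
\]
where the left side now also averages over the bonus.

\emph{Step 3. Replacement.} Fix real weights for all agents but $i$. By downward closure, the largest weight of a feasible set, as a function of $i$'s weight $y$, is either constant or a constant plus $(y-k)^+$ for some $k\ge0$. The pairs $(\psi_i,b_i)$ are independent across agents. So replacing $\psi_i$ by $b_i$ raises the expected maximum by at most $\delta$. Replace all $n$ scores and let $\delta\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

It suffices to bound $\ut(M)$. Scaling all values and payments by a small constant preserves the constraints and makes $\val(M)/m$ negligible.

Fix a mechanism, one agent, and the behavior and type distributions of the others. For a type $(w,p)$ playing optimally, let $U\ge0$ be her utility. Let $q$ be the probability that she is assigned a resource and uses it, given that she is available. Let $T$ be her expected total payment, given that she is unavailable.

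\begin{lemma}\label{lem:imitate}
(a) The utility $U'$ of type $(w,p')$ satisfies $U'/p'\ge U/p+(1/p-1/p')T$.
(b) If $wp\le1$ and $\delta\le p/2$, then $T\ge q-2U_0$, where $U_0\ge0$ is the utility of type $(1/\delta,\delta)$.
\end{lemma}

\begin{proof}
Let $T-B$ be her expected payment given that she is available. A type $(w',p')$ that copies her whole strategy gets $p'(w'q+B)-T$. With $w'=w$ this is $(p'/p)(U+T)-T$, which gives (a).

For (b), copying gives $U_0\ge q+\delta B-T$, and $U\ge0$ gives $T\le q+pB$. Together these imply $(p-\delta)B\ge-U_0$. Since $\delta\le p-\delta$, we get $\delta B\ge-U_0$. Substitute this into the first inequality.
\end{proof}

\emph{Part (i).} Take a large integer $K$, let $C=K/\gamma$, and let $\delta\le1/(2K)$. Set $\Phi_1=0$, and for $j=2,\dots,K$ let
\[
\Phi_j=\frac{C}{e(C-j)},\qquad \varphi_j=\Phi_j-\Phi_{j-1},\qquad \mu=\sum_j j\varphi_j.
\]
Then $\Phi_K=1$, so $\varphi$ is a probability vector and $\mu\ge2$. There are $n=(K+1)m$ agents. Each has type $(1/\delta,\delta)$, indexed by $0$, with probability $K/(K+1)$. Otherwise she is \emph{reliable}, and has type $(\delta,1/j)$ with conditional probability $j\varphi_j/\mu$.

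The number of reliable agents has mean $m$ and variance at most $m$, and their mean availability is $1/\mu$. Serving up to $m$ of them gives $\ut(P)\ge(m-\sqrt m)/\mu$.

Now take any mechanism and average $q_j,T_j,U_j$ over the agents. Lemma~\ref{lem:imitate} gives $(j-1)U_{j-1}\ge jU_j+q_j-2U_0$ for $j\ge3$. Hence
\[
jU_j\ \ge\ \sum_{l>j}q_l-2KU_0.
\]
At most $m$ agents are assigned, and by ND total utility is at most total value. Dividing these two constraints by $m$,
\[
Kq_0+\frac1\mu\sum_j j\varphi_jq_j\le1,\qquad KU_0+\frac1\mu\sum_j j\varphi_jU_j\le Kq_0+\delta.
\]
Add them and substitute the bound on $jU_j$. The coefficient of $U_0$ is $K(1-2/\mu)\ge0$, so
\[
\sum_j q_j\,(j\varphi_j+\Phi_{j-1})\le(1+\delta)\mu.
\]
The coefficient of $q_j$ is $j\Phi_j-(j-1)\Phi_{j-1}$, and $j\Phi_j=C\Phi_j-C/e$ for $j\ge2$. So the coefficient is $C\varphi_j$ for $j\ge3$ and $C\varphi_2-C/e$ for $j=2$. It follows that $\sum_j\varphi_jq_j\le(1+\delta)\mu/C+1/e$, and
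\[
\ut(M)=m\Big(Kq_0\delta+\frac1\mu\sum_j\varphi_jq_j\Big)\le\frac m\mu\Big(\delta\mu+(1+\delta)\frac\mu C+\frac1e\Big).
\]
As $K\to\infty$,
\[
\frac\mu C=\frac1C\Big(K-\sum_{j<K}\Phi_j\Big)\ \longrightarrow\ \gamma-\frac1e\int_0^\gamma\frac{dy}{1-y}=\gamma-\frac1e.
\]
Take $K$ large, then $\delta$ small, then $m$ large.

\medskip
\emph{Parts (ii) and (iii).} Let $n=m$ and $s\in(0,1)$. Choose $s=y_1<\dots<y_J$ and $0<c_1\le\dots\le c_J\le1$. An agent's index is at least $j$ with probability $s/y_j$. Type $j$ has
\[
V=\begin{cases}y_j/\delta&\text{with probability }\delta\quad\text{(high)},\\
-1/(1-\delta)&\text{with probability }(1-\delta)c_j\quad\text{(low)},\\
-\infty&\text{otherwise.}\end{cases}
\]
Let $h_j$ and $l_j$ be her probabilities of use given the high and the low state. Her expected value is $y_jh_j-c_jl_j$.

Type $j+1$ can copy type $j$, by treating the low state as $-\infty$ with probability $1-c_j/c_{j+1}$. So $U_{j+1}\ge U_j+(y_{j+1}-y_j)h_j$. With $U_1\ge0$, this gives
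\[
\E[U_j]\ \ge\ \sum_{j<J}(y_{j+1}-y_j)\,h_j\,\frac{s}{y_{j+1}}=\E[y_jh_j\one{j<J}]\ \ge\ \E[y_jh_j]-s.
\]
After averaging over agents, ND says that $\E[U_j]\le\E[y_jh_j-c_jl_j]$. So $\E[c_jl_j]\le s$, and $\ut(M)\le(s+\delta)m$.

The plan that uses a resource whenever $V>-\infty$ gives type $j$ the expected value $y_j-c_j$. For (ii), take $s=\sigma(f)$, $y_J=1$ and $c_j=y_j$, so that this plan is individually balanced. As the grid is refined, $\E[y_j]\to s+\int_s^1(s/y)\,dy=f$. The plan's rate $\delta+(1-\delta)\E[y_j]$ therefore eventually exceeds $f$.

For (iii), take $s$ and $\delta$ small, $c_j=1$ and $y_j=2^{j-1}s$. Then $\E[y_j]=s(J+1)/2\ge1$ for large $J$. The plan is balanced and uses every resource.\qed

\subsection{Proofs of Proposition~\ref{prop:single} and Theorem~\ref{thm:free}}\label{app:free}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $p\le1/4$ and $\delta\le p/2$. All types below have option value at most $1$, so by ND the utilities on any profile sum to at most $1$. When all agents have type $(1/\delta,\delta)$, one of them has $U_0\le1/n$. Keep the others fixed and give her type $(\delta,p)$.

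Lemma~\ref{lem:imitate}(a) with $p'=1/2$ gives $(1/p-2)T\le2$, so $T\le4p$. Part (b) gives $q\le4p+2/n$. Utilization is at most $pq+\delta$, against a first best of $p$. The ratio is at most $4p+2/n+\delta/p$, which can be made smaller than $c$.
\end{proof}

We turn to Theorem~\ref{thm:free}. Use Scheme A for (i) and Scheme B for (ii). Fix a profile, and let $\Gamma\ge0$ be the supremum of $\sum_i(v_i+W\ell(r_i))$ over sets of at most $m$ agents with admissible rules. Take $\eps$ small with $1/\eps$ an integer. After rescaling $\eps$, it suffices to prove
\begin{equation}\label{eq:goal}
\sw\ \ge\ (1-O(\eps))\,\Gamma-O(\eps)Wm.
\end{equation}
Implied constants depend at most on $s$. The phrase ``with high probability'' refers to $m\to\infty$ with $\eps$ fixed, uniformly over profiles.

For $\rho\in\{1,1-\eps,(1-\eps)^2,\dots\}$ and $x\in\{0,\eps,2\eps,\dots\}$, let $D(\rho,x)$ be the scheme's random offer with $Z=\rho W$ and $k=xZ$. Let $Q$, $R$ and $S$ be its expected number of acceptances, revenue and welfare, if it is made to all agents without a supply limit. Lemma~\ref{lem:offer} gives $\rho S+(1-\rho)R-kQ\ge\rho\Gamma-km$, that is,
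\begin{equation}\label{eq:fluid}
S\ \ge\ \Gamma-xW(m-Q)-(W/Z-1)R.
\end{equation}

\paragraph{The mechanism.}
All agents report their types. Each is independently placed in the \emph{sample} with probability $\eps$, in the \emph{seed group} with probability $\eps$, and otherwise in one of $K=1024/\eps^3$ equally likely \emph{batches}. Sample agents get nothing. Let $\hat Q$ and $\hat R$ be the totals over the sample, divided by $\eps$.

For each $\rho$, let $x_\rho$ be the least grid point with $\hat Q\le(1-\eps)m$. If $x_\rho=0$, let $D_\rho=D(\rho,0)$. Otherwise let $D_\rho$ mix $D(\rho,x_\rho)$ with $D(\rho,x_\rho-\eps)$ so that $\hat Q=(1-\eps)m$. Call $\rho$ \emph{solvent} if $D_\rho$ has $\hat R\ge\eps Zm$. The mechanism selects an offer $D$ as follows.
\begin{enumerate}
\item If $\rho=1$ is solvent, then $D=D_1$.
\item If the largest solvent $\rho$ is below $1$, then $D$ mixes $D_\rho$ with $D_{\rho'}$, where $\rho'=\rho/(1-\eps)$. The weights make the average of $\hat R-\eps Zm$ zero, each offer taken with its own $Z$.
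\item If no $\rho$ is solvent, then $D$ is the free contract $(0,0)$.
\end{enumerate}
When discussing $D$ we let $Z$ correspond to the largest solvent $\rho$, and write $Z'=Z/(1-\eps)$.

The mechanism keeps a balance, initially zero. Each accepted contract adds its expected revenue $t-zr_i(z)$, computed from the agent's report. In cases 1 and 2, it first offers $(\eps Z/4,0)$ to the seed group, selling at most $\eps m$ resources. It then visits the batches in turn, and draws an independent contract $(t,z)$ from $D$ for each agent. The offer is withheld if no resource remains or the balance is below $z-t$. Each group is visited in random order. An offer is accepted on an agent's behalf if her report has $g_i(z)\ge t$.

No agent's report affects the offer she receives, so the mechanism is DSIC and IR. The balance never becomes negative, which gives ND on every profile. It remains to prove~\eqref{eq:goal}.

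\paragraph{Step 1. The sample is accurate.}
We claim that with high probability,
\begin{equation}\label{eq:good}
|\hat Q-Q|\le\eps^2(Q+m),\qquad|\hat R-R|\le\eps^2Z(Q+m)
\end{equation}
for all grid pairs with $x\le4$, and that the first bound also holds for $\rho=1$ and all $x$.

Every offer has the form $(t,z)=Z(\max\{x,\tau\},\zeta)$, where $(\tau,\zeta)\in[0,1]^2$ has one of at most two distributions. Fix $x,\tau,\zeta$ and $u\in[0,1]$. Let $X(Z)$ be the set of agents who accept, and let $Y(Z)\subseteq X(Z)$ consist of those with $r_i(\zeta Z)\ge u$. Then $Q$ and $R/Z$ are the averages, over $(\tau,\zeta)$ and uniform $u$, of $|X|$ and $\max\{x,\tau\}|X|-\zeta|Y|$.

By convexity of $g_i$, each agent rejects on an interval of values of $Z$. So $X(Z)\subseteq X(Z_1)\cup X(Z_2)$ whenever $Z_1<Z<Z_2$. Hence the sets $X(Z)$ of a given size $N$ involve at most $2N$ agents in all. Since $r_i$ is monotone, each agent's membership in the pair $(X,Y)$ changes at most three times. So at most $6N+1$ distinct pairs have $|X|=N$.

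Let $\eta=\eps^2/10$. By Hoeffding's inequality, the sample estimate of the size of a set of at most $N$ agents errs by more than $\eta N$ with probability at most $2e^{-2\eta^2\eps^2N}$. It never errs by more than $N/\eps$. Let $\Delta\ge0$ be the largest amount, over all $Z$, by which the error for $X(Z)$ or $Y(Z)$ exceeds $\eta|X(Z)|$. Then
\[
\E[\Delta]\le\sum_{N\ge1}4(6N+1)\,\frac N\eps\,e^{-2\eta^2\eps^2N},
\]
which depends only on $\eps$. For $\rho=1$ and varying $x$ the accepting sets are nested, so the same bound holds. Average over $(\tau,\zeta,u)$, sum over the finitely many $x\le4$, and apply Markov's inequality. This proves the claim.

\paragraph{Step 2. The selected offer has high welfare.}
Fix an accurate sample. If $x_\rho\ge2$, every accepted contract of $D_\rho$ earns at least $(1-\eps)Z$, so $\rho$ is solvent. Thus insolvent $\rho$ have $x_\rho<2$. In case 2, an agent who ever accepts $D(\rho,4)$ has $a_i\ge3Z\ge2Z'$, so she always accepts $D(\rho',x_{\rho'})$. Hence $x_\rho\le4$.

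Step 1 therefore covers every $D_\rho$ that we use. Each has $Q\le(1-\eps+3\eps^2)m$, and has $Q\ge(1-2\eps)m$ if $x_\rho>0$. Averaging~\eqref{eq:fluid} over its two components gives
\begin{equation}\label{eq:mix}
S\ \ge\ \Gamma-(2x_\rho+1)\eps Wm-(W/Z-1)R.
\end{equation}

In case 1 the last term vanishes. Each accepted contract has welfare at least $g_i(z)\ge t\ge(x_1-\eps)W$, so $x_1Wm=O(S+Wm)$.

In case 2, the coefficients of $R$ for $\rho$ and $\rho'$ differ by $\eps W/Z$. Each of the two offers has $|R|=O(Zm)$, and by~\eqref{eq:good} their mixture has $|R|=O(\eps Zm)$. So the last term averages to $O(\eps Wm)$.

In case 3, every $D_\rho$ has $x_\rho<2$ and $R\le2\eps Zm$, so $S\ge\Gamma-O(\eps)Wm$. As $\rho\to0$ all agents accept, by (A1). By right-continuity of $r_i$, the quantities $Q$ and $S$ converge to those of the free contract.

In all cases, the offer $D$ has $S\ge(1-O(\eps))\Gamma-O(\eps)Wm$ and $Q\le(1-\eps+3\eps^2)m$.

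\paragraph{Step 3. Offers are rarely withheld.}
Given the sample, the other agents' groups and contracts are independent. All estimates in this step use Chebyshev's inequality. The expected number of batch agents willing to accept is at most $(1-\eps)Q\le(1-1.5\eps)m$. So with high probability the supply lasts.

In case 3, and in case 1 with $x_1>4$, we have $t\ge z$ and the balance is never an obstacle. In the remaining cases $t\le4Z$. By~\eqref{eq:good}, the revenue of $D$ from agents outside the sample is $R-\eps\hat R\ge\eps Zm/2$. An accepted contract earns at most $\min\{a_i,4Z\}$, because the agent's utility is nonnegative. Since $Q\le m$, at least $\eps m/16$ agents outside the sample have $a_i\ge\eps Z/4$. With high probability the seed group contains at least $\eps^2m/32$ of them, and the balance reaches $\eps^3Zm/128$.

If no offer is withheld, the revenue of each batch has mean at least $\eps Zm/(4K)$ and variance $O(Z^2m)$. So with high probability every batch has nonnegative revenue and at most $2m/K$ acceptances. An acceptance lowers the balance by at most $2Z$, so within a batch the balance falls by at most $4Zm/K=\eps^3Zm/256$. For large $m$ it stays above $2Z$, and no offer is withheld. These estimates remain valid after conditioning on any one agent's batch and contract.

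\paragraph{Step 4. Total welfare.}
Every accepted contract has nonnegative welfare, since $z\le W$. By Step 3, the expected welfare given an accurate sample is at least $(1-O(\eps))(S-S_0)$, where $S_0$ is the sample's contribution to $S$.

Let $a^*$ be the $m$th largest option value, or $0$ if $n<m$. The sample's acceptance probabilities sum to $\eps\hat Q\le\eps m$, and agent $i$'s contract has welfare at most $a_i+W$. So
\[
S_0\le\eps m(W+a^*)+\sum_{i\in\text{sample}}(a_i-a^*)^+.
\]
The right side has expectation $\eps Wm$ plus $\eps$ times the sum of the $m$ largest option values. That sum is at most $\Gamma+O(Wm)$. Together with Step 2, this proves~\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:dyn}}\label{app:dyn}

Letting a suitable agent choose the policy for a small fee has positive revenue. So by Lemma~\ref{lem:budget} it suffices to bound the $\rho$-surplus for each fixed $\rho$.

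\paragraph{Step 1. Reduction to one agent.}
A policy induces a joint law $\mu_i$ of $(\theta_i,x_i)$ for each agent. The achievable vectors $(\mu_1,\dots,\mu_n)$ form a polytope $\mathcal P$. Let $o_i$ be agent $i$'s law when she always gets the null history.

Let her payment be a function of her own reports and assignments. By independence, $\mu_i$ determines the probability of her assignments given her reports, whether or not these are truthful. So $\mu_i$ and her payment function determine her utility from every strategy. Let $h_i(\mu_i)$ be the supremum of her contribution to the $\rho$-surplus over payments that make $\mu_i$ incentive compatible and IR. Set it to $-\infty$ if there are none, or if $\mu_i$ is not achievable.

Lotteries preserve incentives, so $h_i$ is concave. It is bounded above by IR, and it is finite at $o_i$. The supremum of the $\rho$-surplus is at least $\sup_{\mathcal P}\sum_ih_i$.

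\begin{lemma}\label{lem:replace}
Let each $b_i$ be a concave function of $\mu_i$, with values in $\mathbb R\cup\{-\infty\}$, that is finite at $o_i$ and is $-\infty$ on laws that are not achievable. Suppose that for every $i$ and all linear functions $\lambda_j(\mu_j)$,
\[
\sup_{\mathcal P}\Big(h_i+\sum_{j\ne i}\lambda_j\Big)\ \ge\ \sup_{\mathcal P}\Big(b_i+\sum_{j\ne i}\lambda_j\Big).
\]
Then $\sup_{\mathcal P}\sum_ih_i\ge\sup_{\mathcal P}\sum_ib_i$.
\end{lemma}

\begin{proof}
We replace $h_i$ by $b_i$ one agent at a time. Let $c_j\in\{h_j,b_j\}$ be the current functions, with $c_i=h_i$. Choose $\mu_j^\circ$ in the relative interior of the domain of $c_j$. The point with coordinates $\frac1n\mu_j^\circ+(1-\frac1n)o_j$ is in the relative interior of the domain of $\sum_jc_j$. It lies in $\mathcal P$, as the average of $n$ policies that each serve one agent.

Since $\mathcal P$ is a polytope, this is the condition for Fenchel duality with attainment~\cite[Theorem~31.1]{Roc}. It gives affine functions $\lambda_j\ge c_j$ with $\sup_{\mathcal P}\sum_jc_j=\max_{\mathcal P}\sum_j\lambda_j$. On probability vectors these may be taken to be linear. Then
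\[
\sup_{\mathcal P}\sum_jc_j\ \ge\ \sup_{\mathcal P}\Big(h_i+\sum_{j\ne i}\lambda_j\Big)\ \ge\ \sup_{\mathcal P}\Big(b_i+\sum_{j\ne i}\lambda_j\Big)\ \ge\ \sup_{\mathcal P}\Big(b_i+\sum_{j\ne i}c_j\Big).\qedhere
\]
\end{proof}

\paragraph{Step 2. A mechanism for one agent.}
Fix $i$ and the $\lambda_j$. Their sum is the expectation of a function $\Lambda$ of the other agents' signals and assignments. Let $\Lambda^*$ be its largest expectation over policies that ignore agent $i$ and give her the null history.

Given her type, each policy has a triple $(v,r,k)$: the conditional expectations of $v_i$, $r_i$ and $\Lambda^*-\Lambda$. The triple $(0,0,0)$ is available. Also $k\ge0$, since the policy could be run with simulated signals for agent $i$ while giving her nothing. Let $G(z)=\max(v+zr-k)$ over policies. This function is convex and nondecreasing, and the $r$ of a maximizer equals $G'(z)$ for almost every $z$.

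Draw a fee $d\ge0$ and a bonus $z$. If $G(z)\ge d$ for her reported type, run a maximizing policy and charge her $\Lambda^*-\Lambda+d-zr_i$. Otherwise run the policy that attains $\Lambda^*$ and charge nothing. Misreporting amounts to declining or to running another policy on the same terms. So truthful reporting is optimal and IR. Replacing her payment by its conditional expectation, given her reports and assignments, changes no expected utility. Therefore $\sup_{\mathcal P}(h_i+\sum_{j\ne i}\lambda_j)\ge\Lambda^*+\E[\bar\pi]$, where for each type
\[
\bar\pi=\E_{d,z}\Big[\one{G(z)\ge d}\,\big(\rho(G(z)-d)+d+(Z-z)r\big)\Big]
\]
and $r$ belongs to the chosen policy. Under any policy, $\sum_{j\ne i}\lambda_j=\Lambda^*-\E[k]$. So the hypothesis of Lemma~\ref{lem:replace} holds if $\E[\bar\pi]\ge b_i-\E[k]$ for every policy.

\paragraph{Part (i).}
Let $b_i=\rho\,\E[v_i]+\gamma Z\,\E[r_i]$. Take $d=0$ and the bonus of Scheme A. As in~\eqref{eq:A}, $\bar\pi\ge G(\gamma Z)-(1-\rho)G(0)$.

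Here $G(z)=J(w_i+z)$, where $J(y)=\max(yr-k)$ over policies with finite $v$. The function $J$ is convex with $J(0)=0$, so
\[
J(w_i+\gamma Z)-J(\rho w_i+\gamma Z)\ \ge\ J(w_i)-J(\rho w_i)\ \ge\ (1-\rho)J(w_i).
\]
Hence $\bar\pi\ge J(\rho w_i+\gamma Z)\ge\rho v+\gamma Zr-k$ for every policy.

\paragraph{Part (ii).}
Now $\alpha=1/\ln(1/s)\le1$. Let $b_i=\rho\,\E[v_i]+\alpha Z(\E[r_i]-s)$ on laws that give each type a nonnegative expected value, and $-\infty$ elsewhere. Take $z=Z$. We show that every triple with $v\ge0$ satisfies
\begin{equation}\label{eq:dynB}
\bar\pi\ \ge\ \rho v+\alpha Z(r-s)-k.
\end{equation}
If $\rho\ge\alpha$, take $d=0$. Then $\bar\pi=\rho G(Z)\ge\rho(v+Zr-k)$, which suffices. If $\rho<\alpha$, take $d=\tau Z$ with $\tau$ as in Scheme B. Then~\eqref{eq:B} gives $\bar\pi\ge ZH(r+v/Z-k/Z)$. The slopes of $H$ lie in $[\rho,1]$ and $r\le1$, which gives~\eqref{eq:dynB}.

\paragraph{Part (iii).}
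Carry out Step 2 conditionally on the other agents' types. For a resource $j$, let $k_j\ge0$ be the least $k$ among policies that assign $j$ to agent $i$. Her use of $j$ places no constraint on the others, so $k_j$ can be attained together with any usage rule.

Let $\beta_j$ be the largest value of $\rho v+\alpha Z(r-s)$ over her usage rules for $j$ with $v\ge0$. Then~\eqref{eq:dynB} gives $\bar\pi\ge\max_j(\beta_j-k_j)^+$. Let $b_i$ be the expectation of $\beta_j$ at her assigned resource, counting $0$ when she has none. This is linear in $\mu_i$, and Lemma~\ref{lem:replace} applies. The term $-\alpha Zs$ is now incurred by at most $m$ agents.

Finally, suppose that she has availability $p$ and value $w_j$ for resource $j$. Then $G(z)=(A+zp)^+$, where $A=\max_j(w_jp-k_j)$. With $d=0$ and the bonus of Scheme A,
\[
\bar\pi\ \ge\ A+\gamma Zp-(1-\rho)A^+=\min\{A,\rho A\}+\gamma Zp\ \ge\ \rho w_jp+\gamma Zp-k_j
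\]
for every $j$. Since also $\bar\pi\ge0$, the same argument applies with $\beta_j=\rho w_jp+\gamma Zp$.

\medskip
In each part, evaluating $\sum_ib_i$ at the plan $P$ gives at least $\rho$ times the claimed bound without its $\eps$ term. Lemmas~\ref{lem:replace} and~\ref{lem:budget} complete the proof.\qed

\end{document}
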